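# Sharp second-order asymptotics for Lebesgue's universal covering problem in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A universal cover in $\mathbb R^n$ is a set containing a congruent copy of every set of diameter one. We prove that the least volume of a universal cover is
$$\exp\Big(-\tfrac12\sqrt{n\log n}+o(\sqrt n)\Big)$$
times the volume of Jung's ball, whether or not the cover is required to be convex. The upper bound comes from an explicit cover, which improves on Jung's ball by a superpolynomial factor. The matching lower bound comes from a construction of random spherical codes. We obtain the corresponding sharp asymptotics for mean width, surface area and all other intrinsic volumes.

## 1. Introduction

A measurable set $U\subset\mathbb R^n$ is a *universal cover* if it contains a congruent copy of every set of diameter at most one. In 1914 Lebesgue asked for the least area of a convex universal cover in the plane. Let $v_n$ be the infimum of the volumes of universal covers in $\mathbb R^n$, and let $v_n^{\rm cvx}\ge v_n$ be the infimum over convex ones.

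### Previous results

In the plane, Gibbs [G] proved $v_2^{\rm cvx}\le0.8440935944$. The lower bound $0.832$ of Brass and Sharifi [BS] was recently raised to $0.833$ by Xie [X], to $0.834$ by Zeng [Z], and to $0.8344$ by Mishra [Mis]. Zeng also gave a convergent hierarchy of lower bounds. Chen [C] proved $0.545193<v_3^{\rm cvx}<0.655984$.

In general dimension, Jung [J] showed in 1901 that the ball $J_n$ of radius $\sqrt{n/(2n+2)}$ is a universal cover. Lassak [La] observed that it can be intersected with a unit ball centred on its boundary, which retains at least half of its volume. I know of no earlier construction that improves on $J_n$ by an unbounded factor.

The best lower bound is due to Arman, Bondarenko, Prymak and Radchenko [ABPR]:
$$v_n\ge\exp\Big(-\sqrt{\tfrac54\,n\log n}-O\big(\sqrt{n/\log n}\big)\Big)\operatorname{vol}(J_n).$$
They remark that $5/4$ can be replaced by $3/4$ for convex covers. Thus $\log(\operatorname{vol}(J_n)/v_n)$ was known only to lie between a constant and a multiple of $\sqrt{n\log n}$.

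### New results

We improve both bounds and show that they meet.

**Theorem 1.** *As $n\to\infty$, both $v_n$ and $v_n^{\rm cvx}$ are of the form*
$$\operatorname{vol}(J_n)\,\exp\left(-\frac12\sqrt{n\log n}+O\Big(\sqrt{\frac n{\log n}}\,\log\log n\Big)\right).$$
*Moreover, if $V_j$ denotes the $j$-th intrinsic volume, then uniformly in $1\le j\le n$,*
$$\inf_U\left(\frac{V_j(U)}{V_j(J_n)}\right)^{1/j}=1-\frac12\sqrt{\frac{\log n}{n}}+O\Big(\frac{\log\log n}{\sqrt{n\log n}}\Big),$$
*where $U$ ranges over compact convex universal covers.*

If only translations are allowed, Jung's ball has exactly minimal mean width, by a theorem of Makeev and of Bezdek and Connelly [BC]. The case $j=1$ therefore measures how much rotations gain. Our results are asymptotic and do not change the planar bounds.

From now on **we rescale so that the sets to be covered have diameter at most $\sqrt2$**. Jung's ball then has radius $\sqrt{n/(n+1)}$. Write $B$ for the unit ball, $\sigma$ for the uniform probability measure on $S^{n-1}$, $h_K$ for the support function of $K$, and $M^*(K)=\int h_K\,d\sigma$. Throughout, $n$ is sufficiently large, $c,C$ denote positive absolute constants, and
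$$L=\log n,\qquad \varepsilon=\frac1{\sqrt{nL}}.$$

To define the cover, put
$$\rho=\sqrt{\frac{L-40\log L}{n}},\quad k=\Big\lfloor\frac{\sqrt n}{L^2}\Big\rfloor,\quad m=\Big\lfloor\frac n{L^{10}}\Big\rfloor,\quad \beta=\rho+10\varepsilon,\quad\theta=\frac{L^3}{n^{1/4}},$$
and
$$U_1=\Big\{y\in B:\ \sum_{i>k}\Big(1-\frac ki\Big)y_i^2\le1-\rho\Big\},$$
$$U_2=\{y\in B:\ f(y)\le\theta\},\qquad f(y)=\Big(\sum_{i>n-m}(-y_i-\beta)_+^2\Big)^{1/2}.$$

**Theorem A.** *Every set of diameter at most $\sqrt2$ can be moved into $U_1\cup U_2$ by a rotation and a translation. Moreover,*
$$M^*\big(\operatorname{conv}(U_1\cup U_2)\big)\le1-\rho/2+2\varepsilon.$$

**Theorem B.** *Let $\rho'=\sqrt{(L+24\log L)/n}$. If a measurable set $U$ contains a congruent copy of every set of diameter at most $\sqrt2$, then*
$$\operatorname{vol}(U)\ge\exp(-n\rho'/2-Cn\varepsilon)\operatorname{vol}(B).$$

Both $\rho$ and $\rho'$ equal $\sqrt{L/n}+O(\varepsilon\log L)$. Theorem 1 therefore follows from Theorems A and B and the Urysohn–Alexandrov inequalities [S]
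$$\Big(\frac{\operatorname{vol}K}{\operatorname{vol}B}\Big)^{1/n}\le\Big(\frac{V_j(K)}{V_j(B)}\Big)^{1/j}\le M^*(K).$$

### The idea

Two random unit vectors have inner product below $-\sqrt{L/n}$ with probability about $p=n^{-1/2}$. Up to logarithms, this value is critical in both proofs.

For Theorem A, a set $X\subset B$ that does not fit into $U_1$ yields nearly $n$ almost orthonormal vectors. The diameter condition turns each of them into a one-sided constraint on the outer points of $X$. Together these constraints leave a fraction of about $e^{-np}=e^{-\sqrt n}$ of the ball. The main difficulty is to replace these vectors by coordinate vectors while controlling the error for every outer point of $X$.

For Theorem B, a random point falls in a set of relative volume $e^{-\sqrt n}$ with that probability. The isometry group has dimension of order $n^2$, so about $N=n^{3/2}$ random points defeat all placements of such a set. However, each point is then too far from about $Np=n$ of the others, which rules out the deletion method of [ABPR]. We instead move each point, using its $n$ degrees of freedom to repair these violations, and show that the repair preserves concentration of measure.

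## 2. Tools

The letters $g,g',g_i$ denote standard Gaussian vectors. For bounded $Y$, put $\ell(Y)=\mathbb E\sup_{y\in Y}\langle y,g\rangle$, with $\ell(\emptyset)=0$. For matrices, $\|\cdot\|$ is the operator norm and $\preceq$ is the positive semidefinite order.

We use the minimax theorem, Chernoff bounds, Gaussian concentration, the cap bound $\sigma\{u_1\ge t\}\le e^{-nt^2/2}$ for $t\ge0$, and the following results.

**(T1) Isotropic bodies.** Suppose the uniform measure on a convex body $K\subset\mathbb R^n$, not necessarily symmetric, has mean zero and identity covariance. Let $\|\cdot\|_K$ be its gauge. Then
$$\mathbb E\,h_K(g)\le CnL^2,\qquad \mathbb E\|g\|_K\le CL.$$
The first bound is due to E. Milman [Mil]. The second is due to Bizeul and Klartag, using Klartag's bound $C\sqrt L$ for the KLS constant. Both are stated, as spherical averages, in [BK, §1.2].

**(T2) Sudakov–Fernique** [AT, Theorem 2.2.3]. Suppose two bounded Gaussian processes satisfy $\mathbb EX_t=\mathbb EY_t$ and $\mathbb E(X_s-X_t)^2\le\mathbb E(Y_s-Y_t)^2$ for all $s,t$. Then $\mathbb E\sup X_t\le\mathbb E\sup Y_t$.

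**(T3) Gaussian matrices** [DS]. Let $\Gamma$ be a $q\times n$ standard Gaussian matrix with $q\le n$. Its least singular value has expectation at least $\sqrt n-\sqrt q$, and
$$\mathbb P(\|\Gamma\|>\sqrt n+\sqrt q+t)\le e^{-t^2/2}.$$

**(T4) Matrix Freedman inequality** [T, Theorem 1.2]. Let $D_i$ be symmetric $N\times N$ martingale differences with $D_i\preceq RI$. Then
$$\mathbb P\Big(\lambda_{\max}\Big(\sum D_i\Big)\ge t,\ \ \Big\|\sum\mathbb E_{i-1}D_i^2\Big\|\le v\Big)\le N\exp\Big(-\frac{t^2/2}{v+Rt/3}\Big).$$

## 3. Proof of Theorem A

We will repeatedly use $\varepsilon\le\rho\le L\varepsilon$.

### 3.1. Small Gaussian width in a slab

**Lemma 2.** *Suppose $X_0\subset B$ satisfies $\langle x,y\rangle\ge-\rho$ for all $x,y\in X_0$. Then there is a unit vector $e$ such that*
$$\ell\big(\{x\in X_0:|\langle x,e\rangle|\le\sqrt\rho\}\big)\le C\sqrt{\rho n}\,L^2.$$

*Proof.* Let $K_0$ be the closed convex hull of $X_0\cup\rho B$. Inner products in $K_0$ are still at least $-\rho$. Hence any two vectors of the full-dimensional closed convex cone
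$$\mathcal C=\{t(x,\sqrt\rho):t\ge0,\ x\in K_0\}\subset\mathbb R^{n+1}$$
have nonnegative inner product.

Consider the Koecher–Vinberg function $\varphi(v)=\int_{\mathcal C}e^{-\langle v,z\rangle}dz$. It is finite exactly on the nonempty open set of those $v$ that are strictly positive on $\mathcal C\setminus\{0\}$, and it is smooth there. By Fatou's lemma it is lower semicontinuous. Let $v$ minimize $\varphi$ on the unit sphere, and write
$$\mathcal C\cap\{z:\langle v,z\rangle=1\}=v+K,$$
where $K$ is a convex body in $v^\perp$. The gradient $\nabla\varphi(v)$ is parallel to $v$. Integration over parallel sections shows that $-\nabla\varphi(v)$ is a positive multiple of the barycentre of $v+K$. Thus $K$ has barycentre $0$.

For $u,u'\in K$ we have $1+\langle u,u'\rangle=\langle v+u,v+u'\rangle\ge0$. Therefore
$$h_K(-w)\le\|w\|_K\qquad(w\in v^\perp).$$
Write $K=TK'$ with $T$ positive definite and $K'$ isotropic. For $g$ standard Gaussian in $v^\perp$, (T1) gives
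$$\mathbb Eh_K(T^{-1}g)=\mathbb Eh_{K'}(g)\le CnL^2,\qquad \mathbb Eh_K(Tg)=\mathbb Eh_K(-Tg)\le\mathbb E\|g\|_{K'}\le CL.$$
The matrix $A=n^{-1/2}T^{-1}+n^{1/2}T$ satisfies $A\succeq2I$. So $Ag$ is distributed as $2g$ plus an independent centred Gaussian vector. Jensen's inequality and the subadditivity of $h_K$ give
$$2\,\mathbb Eh_K(g)\le\mathbb Eh_K(Ag)\le C\sqrt n\,L^2.$$

Write $v=(se,s')$ with $e\in S^{n-1}$ and $|s|,|s'|\le1$. If $x\in X_0$ and $|\langle x,e\rangle|\le\sqrt\rho$, then $(x,\sqrt\rho)=t(v+u)$ for some $u\in K$ and $0<t\le2\sqrt\rho$. Since $h_K\ge0$, the Gaussian width of the set of these $x$ is at most $2\sqrt\rho\,(1+\mathbb Eh_K(g))$. ∎

### 3.2. A dichotomy

**Lemma 3.** *Let $X\subset B$ be nonempty and compact, and let $e$ be a unit vector. At least one of the following holds.*

1. *$X\subset U_1$ in some orthonormal coordinate system.*
2. *There is a subspace $F\ni e$ of dimension at most $k$ with the following property. If $P$ is the orthogonal projection onto $F^\perp$, then some probability measure $\mu$ on $\{z\in PX:|z|^2\ge1-\rho-4\varepsilon\}$ satisfies*
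$$\int zz^{\mathsf T}d\mu\preceq\frac{L^5}{n}I.$$

*Proof.* Put $\lambda=\rho/k$. Apply the minimax theorem to
$$\int\langle(I-D)x,x\rangle\,d\nu(x)+\lambda\operatorname{tr}D,$$
minimizing over $0\preceq D\preceq I$ and maximizing over probability measures $\nu$ on $X$.

Suppose the value is at most $1-\rho$. Then some $D$ satisfies
$$\langle(I-D)x,x\rangle\le1-\rho-\lambda\operatorname{tr}D\qquad(x\in X).$$
If $\operatorname{tr}D>k$, put $t=k/\operatorname{tr}D$. Then
$$\langle(I-tD)x,x\rangle\le(1-t)+t(1-\lambda\operatorname{tr}D)=1-\rho.$$
In either case we obtain $0\preceq D'\preceq I$ with $\operatorname{tr}D'\le k$ and $\langle(I-D')x,x\rangle\le1-\rho$ on $X$. The $i$-th largest eigenvalue of $D'$ is at most $\min(1,k/i)$. So alternative 1 holds in an eigenbasis of $D'$.

Suppose the value exceeds $1-\rho$. Then for some $\nu$, the eigenvalues $s_i$ of $\Sigma=\int xx^{\mathsf T}d\nu$ satisfy $\sum\min(s_i,\lambda)>1-\rho$. Since $\sum s_i\le1$, we have $\sum(s_i-\lambda)_+<\rho$.

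Let $F_0$ be the span of the eigenvectors with $s_i>2L\lambda$. Then $\dim F_0\le k/L$. The remaining eigenvalues have sum at least $1-\rho-\lambda k/L\ge1-\rho-\varepsilon$. For $F=F_0+\mathbb Re$ we get $\dim F\le k$ and
$$P\Sigma P\preceq2L\lambda I,\qquad\int|Px|^2d\nu\ge1-\rho-\varepsilon-2L\lambda\ge1-\rho-2\varepsilon.$$
By Markov's inequality, the event $1-|Px|^2\le\rho+4\varepsilon$ has probability at least $2\varepsilon/(\rho+4\varepsilon)\ge1/L$. Let $\mu$ be the law of $Px$ conditioned on this event. Its second moment matrix has norm at most $2L^2\lambda\le L^5/n$. ∎

### 3.3. Constructing the coordinate frame

The next lemma is a selection result of Kashin–Tzafriri type. We prove it by the barrier method of Batson, Spielman and Srivastava [BSS].

**Lemma 4.** *Let $\mu$ be a probability measure on $B$ with $\int zz^{\mathsf T}d\mu\preceq\kappa I$. If $0<\eta\le1$ and $1\le m\le\eta^2/(144\kappa)$, there are $z_1,\dots,z_m\in\operatorname{supp}\mu$ with $\sum z_iz_i^{\mathsf T}\preceq(1+\eta)I$.*

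*Proof.* For $0\preceq S\prec uI$, put
$$\Phi_u(S)=\operatorname{tr}\big((uI-S)^{-1}-u^{-1}I\big).$$
Let $\Delta=\eta/(2m)$ and $u_j=1+\eta/2+j\Delta$. We choose the vectors inductively so that $S_j=\sum_{i\le j}z_iz_i^{\mathsf T}$ satisfies
$$S_j\prec u_jI,\qquad\Phi_{u_j}(S_j)\le4j/\eta.$$
This holds for $j=0$, and the case $j=m$ gives the lemma.

Given $S=S_j$ with $j<m$, write $u=u_j$, $u'=u_{j+1}$ and $M=(u'I-S)^{-1}$. The matrices $A_1=M-I/u'$ and $A_2=M^2-I/u'^2$ are positive semidefinite. The function
$$-\partial_t\Phi_t(S)=\operatorname{tr}\big((tI-S)^{-2}-t^{-2}I\big)$$
is nonincreasing for $t\ge u$. Hence
$$\operatorname{tr}A_1=\Phi_{u'}(S)\le\Phi_u(S)-\Delta\operatorname{tr}A_2.$$
In particular, $\operatorname{tr}A_1\le4m/\eta\le\eta/(36\kappa)$.

By Markov's inequality, some $z\in\operatorname{supp}\mu$ satisfies $\langle A_iz,z\rangle\le3\kappa\operatorname{tr}A_i$ for both $i=1,2$. Then
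$$1-\langle Mz,z\rangle\ge1-1/u'-\eta/12\ge\eta/4.$$
So $S+zz^{\mathsf T}\prec u'I$, and the Sherman–Morrison formula gives
$$\Phi_{u'}(S+zz^{\mathsf T})=\Phi_{u'}(S)+\frac{\langle M^2z,z\rangle}{1-\langle Mz,z\rangle}\le\Phi_u(S)-\Delta\operatorname{tr}A_2+\frac4\eta\big(1+3\kappa\operatorname{tr}A_2\big).$$
Since $\Delta\ge12\kappa/\eta$, the right side is at most $\Phi_u(S)+4/\eta$. ∎

We make the selected vectors exactly orthonormal by a random Naimark dilation.

**Lemma 5.** *Let $\eta=L^{-2}$, let $F$ be a subspace with $\dim F\le k$, and let $Y\subset B$. Suppose $z_1,\dots,z_m\in F^\perp$ satisfy $|z_i|^2\ge1-\eta$ and $\sum z_iz_i^{\mathsf T}\preceq(1+\eta)I$. Then there are $w_i\in F^\perp$ such that the vectors $b_i=(z_i+w_i)/\sqrt{1+\eta}$ are orthonormal and, for all $y\in Y$,*
$$\Big(\sum_{i=1}^m\big(|\langle w_i,y\rangle|-8\varepsilon\big)_+^2\Big)^{1/2}\le\frac{2+4\ell(Y)}{\sqrt n}.\tag{1}$$

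*Proof.* We may assume $Y\ne\emptyset$. Let $H$ be the positive semidefinite square root of the $m\times m$ matrix $(1+\eta)I-(\langle z_i,z_j\rangle)_{i,j}$. Then $\|H\|^2\le2$ and $(H^2)_{ii}\le2\eta$.

Let $V$ be the orthogonal complement of $F+\operatorname{span}(z_1,\dots,z_m)$. Let $O$ be an $m\times n$ matrix whose rows form a uniformly random orthonormal system in $V$. Take the $w_i$ to be the rows of $HO$. Then the Gram matrix of the vectors $z_i+w_i$ is $(1+\eta)I$, as required.

The supremum over $y\in Y$ of the left side of (1) is
$$\Psi(O)=\sup_{y\in Y,\ |\xi|\le1}\big(\langle H\xi,Oy\rangle-8\varepsilon\|\xi\|_1\big),$$
which is a convex function of the matrix $O$.

Let $\Gamma$ have $m$ independent standard Gaussian rows in $V$. In the polar decomposition $\Gamma=(\Gamma\Gamma^{\mathsf T})^{1/2}O$, the factors are independent and $O$ has the law above. By invariance, $\mathbb E(\Gamma\Gamma^{\mathsf T})^{1/2}=\alpha I$, and (T3) gives $\alpha\ge\sqrt n/2$. Thus $\mathbb E[\Gamma\mid O]=\alpha O$ and $8\alpha\varepsilon\ge4/\sqrt L$. By Jensen's inequality,
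$$\alpha\,\mathbb E\Psi(O)\le\mathbb E\sup_{y,\xi}\Big(\langle H\xi,\Gamma y\rangle-\frac4{\sqrt L}\|\xi\|_1\Big).$$

We now argue as in Chevet's inequality. The increments satisfy
$$\mathbb E\big(\langle H\xi,\Gamma y\rangle-\langle H\xi',\Gamma y'\rangle\big)^2\le2|H(\xi-\xi')|^2+4|y-y'|^2.$$
By (T2), we may replace $\langle H\xi,\Gamma y\rangle$ by $\sqrt2\langle H\xi,g'\rangle+2\langle y,g\rangle$, with $g,g'$ independent. This gives
$$\alpha\,\mathbb E\Psi(O)\le\mathbb E\Big(\sum_i\big(\sqrt2\,|(Hg')_i|-4/\sqrt L\big)_+^2\Big)^{1/2}+2\ell(Y).$$
Each $\sqrt2(Hg')_i$ has standard deviation at most $2/L$, so each summand has expectation at most $e^{-2L}$. The first term is therefore at most $1$, and some $O$ satisfies (1). ∎

### 3.4. The covering property

Let $X\ne\emptyset$ have diameter at most $\sqrt2$. By taking its closure and applying Jung's theorem, we may assume that $X$ is a compact subset of $B$.

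Any two points of $X_0=\{x\in X:|x|^2\ge1-\rho\}$ have inner product at least $-\rho$. Take $e$ from Lemma 2 and apply Lemma 3. Under alternative 1 we have the desired coordinates, so assume alternative 2.

Put $Y=\{y\in X:|Py|^2>1-\rho\}$. Each $y\in Y$ lies in $X_0$, and $\langle y,e\rangle^2<\rho$ because $e\in F$. By Lemma 2,
$$\ell(Y)\le Cn^{1/4}L^{9/4}.$$

Apply Lemma 4 with $\kappa=L^5/n$ and $\eta=L^{-2}$, which is allowed because $m\le n/(144L^9)$. Then apply Lemma 5. Choose an orthonormal basis whose first $\dim F$ vectors span $F$ and whose last $m$ vectors are $b_1,\dots,b_m$. We claim that $X\subset U_1\cup U_2$ in these coordinates.

If $y\in X\setminus Y$, then $\sum_{i>k}y_i^2\le|Py|^2\le1-\rho$, so $y\in U_1$.

Let $y\in Y$. Both $z_i$ and $Py$ lie in $PX$, which has diameter at most $\sqrt2$. Hence
$$\langle z_i,y\rangle=\langle z_i,Py\rangle\ge\tfrac12\big(|z_i|^2+|Py|^2-2\big)\ge-\rho-2\varepsilon.$$
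It follows that $-\langle b_i,y\rangle-\beta\le|\langle w_i,y\rangle|-8\varepsilon$. By (1),
$$f(y)\le Cn^{-1/4}L^{9/4}\le\theta,$$
so $y\in U_2$.

Both $U_1$ and $U_2$ are invariant under $y_1\mapsto-y_1$. Under either alternative the basis can therefore be taken positively oriented.

### 3.5. The mean width

Put $q_i=1-(1-1/L)\min(1,k/i)$. Taking a convex combination of the two inequalities that define $U_1$ gives
$$\sum q_iy_i^2\le1-\rho+\rho/L\le1-\rho+\varepsilon\qquad(y\in U_1).$$
We have $1/q_i\le L$ for all $i$, and $1/q_i\le1+2k/i$ for $i>2k$. Thus $\sum1/q_i\le n+4kL\le n(1+\varepsilon)$. By Cauchy–Schwarz, $h_{U_1}(u)^2\le(1-\rho+\varepsilon)\sum u_i^2/q_i$. Integrating over the sphere gives
$$M^*(U_1)\le\sqrt{(1-\rho+\varepsilon)(1+\varepsilon)}\le1-\rho/2+\varepsilon.$$

It remains to show that $U_2$ contributes little. Let $u=g/|g|$ and $t=(\beta+\varepsilon)\sqrt n\,(1+1/L)$. Then $t^2=L-40\log L+O(1)$, so each coordinate of $g$ is below $-t$ with probability at least $cn^{-1/2}L^{39/2}$.

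With probability at least $1-1/n$, we have $|g|\le\sqrt n(1+1/L)$, and at least $\sqrt n\,L^9$ of the last $m$ coordinates of $g$ are below $-t$. The corresponding coordinates of $u$ are below $-\beta-\varepsilon$. On this event,
$$f(u)^2\ge\sqrt n\,L^9\varepsilon^2=n^{-1/2}L^8\ge4\theta^2.$$
Since $f$ is $1$-Lipschitz, every $y\in U_2$ then has $|u-y|\ge\theta$. Consequently
$$\langle u,y\rangle\le1-\theta^2/2\le1-\rho\le h_{U_1}(u),$$
where the last step uses $(1-\rho)B\subset U_1$. Off this event we use $h_{U_2}\le1$. Hence
$$M^*\big(\operatorname{conv}(U_1\cup U_2)\big)\le M^*(U_1)+1/n\le1-\rho/2+2\varepsilon.$$
This proves Theorem A. ∎

## 4. Random spherical codes

The next proposition produces points that behave like independent uniform points when tested against Lipschitz functions, but have smaller inner products.

**Proposition 6.** *Let $N=\lceil n^{3/2}L^4\rceil$. There are random unit vectors $x_1,\dots,x_N\in\mathbb R^n$ with the following properties.*

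**(a)** *Always $|\langle x_i,x_j\rangle|\le\rho'+C\varepsilon$ for $i\ne j$.*

**(b)** *For every $K$-Lipschitz function $F:\mathbb R^n\to\mathbb R$ and every $t>0$,*
$$\mathbb P\Big(\Big|\frac1N\sum_iF(x_i)-\int F\,d\sigma\Big|>t\Big)\le C\exp(-cNnt^2/K^2).$$

We use the following form of Gaussian concentration. If $\Omega$ has Gaussian measure at least $1/2$ and $H:\Omega\to\mathbb R$ is $K$-Lipschitz, then
$$\mathbb P\big(|H-\mathbb E[H\mid\Omega]|>t\ \big|\ \Omega\big)\le Ce^{-ct^2/K^2}.\tag{2}$$
Indeed, extend $H$ to a $K$-Lipschitz function on the whole space. Then $|\mathbb E[H\mid\Omega]-\mathbb EH|\le2K$, and the usual inequality applies.

### 4.1. Construction

Put
$$a=\sqrt n\,\rho',\qquad p=e^{-a^2/2}=n^{-1/2}L^{-12},\qquad d=\lceil6Np\rceil=(6+o(1))\,n/L^8.$$
Let $\psi(t)=\operatorname{sign}(t)(|t|-a)_+$ and $\pi(z)=z/|z|$. The function $\psi$ is odd and $1$-Lipschitz, and $|t-\psi(t)|\le a$.

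Take independent standard Gaussian vectors $g_1,\dots,g_N$ in $\mathbb R^n$. Define
$$u_j=\pi(g_j),\qquad W_{ij}=\mathbf 1_{j<i}\,\psi(\langle g_i,u_j\rangle),\qquad v_i=\sum_jW_{ij}u_j,\qquad x_i=\pi(g_i-v_i).$$

Let $\Omega$ be the event on which the following hold.

- **(G1)** $\big||g_i|-\sqrt n\big|\le5\sqrt L$ for all $i$, and $|\langle g_i,u_j\rangle|\le5\sqrt L$ for all $i\ne j$.
- **(G2)** Each row and each column of $W$ has at most $d$ nonzero entries.
- **(G3)** $\big\|\sum_{j\in T}u_ju_j^{\mathsf T}\big\|\le4$ whenever $|T|\le2d$.
- **(G4)** $\|W\|\le\sqrt n$.
- **(G5)** For $j<i$, each of $\langle g_i,v_j\rangle$, $\langle v_i-W_{ij}u_j,g_j\rangle$ and $\langle v_i,v_j\rangle$ has absolute value at most $n\varepsilon$.

The vectors in Proposition 6 are the $x_i$ conditioned on $\Omega$.

### 4.2. The event $\Omega$ has probability $1-o(1)$

**(G1)** follows from Gaussian tail bounds and a union bound.

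**(G2).** Given $g_j$, the entries of column $j$ are independent, and each is nonzero with probability at most $p$. Given $g_i$ with $|g_i|\le\sqrt n+5\sqrt L$, the entries of row $i$ are independent. By the cap bound, each is nonzero with probability at most
$$2\exp\big(-na^2/(2|g_i|^2)\big)\le3p.$$
In both cases the expected count is at most $d/2$. Chernoff's bound gives failure probability $e^{-cd}$ for each row or column.

**(G3).** Apply (T3) with $t=\sqrt n/2$ to each set of $2d$ of the vectors $g_j$, and use (G1). The union bound succeeds because $N^{2d}=e^{o(n)}$.

Let $r_i\in\mathbb R^N$ be the $i$-th row of $W$, and put $R=25dL$. On (G1)–(G3),
$$|r_i|^2\le R,\qquad|v_i|^2\le4R,\qquad|v_i-W_{ij}u_j|^2\le4R.\tag{3}$$

**(G4).** Let $c_q$ be the coefficients of $\psi$ in the orthonormal Hermite basis. They vanish for even $q$. For a standard normal variable $\gamma$,
$$c_1=\mathbb E\psi'(\gamma)=\mathbb P(|\gamma|>a)\le p,\qquad\sum_qc_q^2=\mathbb E\psi(\gamma)^2\le\int_0^\infty2s\,pe^{-as}\,ds\le p.$$

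Write $\mathbb E_{i-1}$ for expectation given $g_1,\dots,g_{i-1}$. Then $\mathbb E_{i-1}r_ir_i^{\mathsf T}$ is a principal submatrix, padded with zeros, of the $N\times N$ matrix
$$Q_{jl}=\sum_{q\text{ odd}}c_q^2\langle u_j,u_l\rangle^q.$$

On (G3), the Gram matrix of all the $u_j$ has norm at most $4\lceil N/(2d)\rceil\le1/p$. So the term $q=1$ has norm at most $p$. On (G1), the sum of the remaining terms has absolute row sums at most
$$p\big(1+CN(L/n)^{3/2}\big)\le CpL^{11/2}.$$
Hence, on (G1) and (G3),
$$\Big\|\sum_i\mathbb E_{i-1}r_ir_i^{\mathsf T}\Big\|\le CNpL^{11/2}\le n/2.\tag{4}$$

Put $A_i=r_ir_i^{\mathsf T}\mathbf 1_{\{|r_i|^2\le R\}}$ and $D_i=A_i-\mathbb E_{i-1}A_i$. Then
$$D_i\preceq RI,\qquad \mathbb E_{i-1}D_i^2\preceq R\,\mathbb E_{i-1}r_ir_i^{\mathsf T}.$$
By (T4), the probability that (4) holds and $\lambda_{\max}(\sum D_i)\ge n/2$ is at most $Ne^{-cn/R}=o(1)$. Outside this event, (G1)–(G3) imply $W^{\mathsf T}W=\sum A_i\preceq nI$.

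**(G5).** Fix $j<i$. The vector $g_i$ is independent of $v_j$, and $g_j$ is independent of $v_i-W_{ij}u_j$. So with failure probability at most $n^{-10}$,
$$|\langle g_i,v_j\rangle|\le5\sqrt L\,|v_j|,\qquad|\langle v_i-W_{ij}u_j,g_j\rangle|\le5\sqrt L\,|v_i-W_{ij}u_j|.$$

For the third quantity, condition on $g_1,\dots,g_{i-1}$, and assume that (G3) holds for subsets of $\{1,\dots,i-1\}$. Let $\Omega_i$ be the set of $z\in\mathbb R^n$ such that $|\langle z,u_l\rangle|>a$ for at most $d$ indices $l<i$. This set is symmetric. By Markov's inequality it has Gaussian measure at least $5/6$. Also, (G2) implies $g_i\in\Omega_i$.

The map $v(z)=\sum_{l<i}\psi(\langle z,u_l\rangle)u_l$ is odd. For $z,z'\in\Omega_i$, the indices that contribute to $v(z)$ or $v(z')$ form a set $T$ of size at most $2d$. Using (G3) twice,
$$|v(z)-v(z')|\le2\Big(\sum_{l\in T}\langle z-z',u_l\rangle^2\Big)^{1/2}\le4|z-z'|.$$
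Thus $\langle v(\cdot),v_j\rangle$ is $4|v_j|$-Lipschitz on $\Omega_i$ and has conditional mean zero there. By (2), for a suitable $C$,
$$\mathbb P\big(g_i\in\Omega_i,\ |\langle v_i,v_j\rangle|>C\sqrt L\,|v_j|\big)\le n^{-10}.$$

Take a union bound over all pairs and use (3). With probability $1-o(1)$, all the quantities in (G5) are at most $CL\sqrt d\le\sqrt{n/L}=n\varepsilon$.

### 4.3. Proof of (a)

For $j<i$,
$$\langle g_i-v_i,g_j-v_j\rangle=|g_j|\big(\langle g_i,u_j\rangle-W_{ij}\big)-\langle v_i-W_{ij}u_j,g_j\rangle-\langle g_i,v_j\rangle+\langle v_i,v_j\rangle.$$
On $\Omega$, its absolute value is at most $a|g_j|+3n\varepsilon\le n(\rho'+4\varepsilon)$. By (G1) and (3), we have $|g_i-v_i|\ge\sqrt n(1-1/L)$. Since $\rho'/L\le2\varepsilon$, normalizing gives (a).

### 4.4. Proof of (b)

We show that the map $(g_i)\mapsto(x_i)$ is $C/\sqrt n$-Lipschitz on $\Omega$. Take two configurations in $\Omega$, marking the second with primes, and put $\delta^2=\sum|g_i-g_i'|^2$.

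Let $Z$ be the matrix with rows $u_j$, so that $WZ$ has rows $v_i$. The map $\pi$ is $C/\sqrt n$-Lipschitz on $\{|z|\ge\sqrt n/2\}$. Hence
$$\|Z-Z'\|_{HS}\le C\delta/\sqrt n.$$

Let $\Lambda$ be the union of the supports of $W$ and $W'$. It has at most $2d$ positions in each row and column. Therefore
$$\|W-W'\|_{HS}^2\le2\sum_{(i,j)\in\Lambda}\langle g_i-g_i',u_j\rangle^2+2\sum_{(i,j)\in\Lambda}|g_i'|^2\langle u_i',u_j-u_j'\rangle^2\le8\delta^2+Cn\|Z-Z'\|_{HS}^2\le C\delta^2.$$
Here we applied (G3) for the first configuration along each row of $\Lambda$, and (G3) for the second along each column.

Each row of $W-W'$ has at most $2d$ nonzero entries. So (G3) and (G4) give
$$\|WZ-W'Z'\|_{HS}\le\|(W-W')Z\|_{HS}+\|W'\|\,\|Z-Z'\|_{HS}\le2\|W-W'\|_{HS}+C\delta\le C\delta.$$
Applying $\pi$ yields $\sum|x_i-x_i'|^2\le C\delta^2/n$, as claimed.

It follows that $N^{-1}\sum F(x_i)$ is $CK/\sqrt{Nn}$-Lipschitz on $\Omega$. The construction commutes with simultaneous orthogonal transformations of the $g_i$, and $\Omega$ is invariant under them. So each $x_i$ has law $\sigma$ given $\Omega$. Now (b) follows from (2). ∎

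## 5. Proof of Theorem B

As in [ABPR], we test the cover against a random set and take a union bound over a net of isometries. The cover is only measurable, so we first add a little noise to the code, which lets us apply Proposition 6(b).

### The test set

Let $r=1-\rho'/2-C_1\varepsilon$, where $C_1$ is a large absolute constant. Let $\zeta$ be distributed as the norm of a uniform point of $rB$. For $x\in\mathbb R^n$, define the random point
$$y(x)=\zeta\,\pi\Big(x+\frac g{L\sqrt n}\Big),$$
with $\zeta$ and $g$ independent. If $x$ is independent of these and has law $\sigma$, then $y(x)$ is uniform in $rB$.

Take $x_1,\dots,x_N$ from Proposition 6. Put $y_i=y(x_i)$, using fresh independent pairs $(\zeta_i,g_i)$. With probability $1-o(1)$,
$$|\langle x_i,g_j\rangle|\le5\sqrt L\ \text{ for all }i,j,\qquad|\langle g_i,g_j\rangle|\le6\sqrt{nL}\ \text{ for }i\ne j.$$
On this event the vectors $x_i+g_i/(L\sqrt n)$ have squared norms at least $1-10\varepsilon$. Their pairwise inner products are at most $\rho'+C\varepsilon$ in absolute value. For $C_1$ large enough, it follows that
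$$|y_i-y_j|\le r\sqrt{2(1+\rho'+C\varepsilon)}\le\sqrt2-4/n.$$
Since also $4/3+2/n<\sqrt2$, the set
$$X=\tfrac13B\ \cup\ \bigcup_{i=1}^N\big(y_i+\tfrac2nB\big)$$
has diameter at most $\sqrt2$ with probability $1-o(1)$.

### One placement

Put $s=n\varepsilon=\sqrt{n/L}$.

**Lemma 7.** *If $A$ is a Borel set with $\operatorname{vol}(A)\le e^{-s}\operatorname{vol}(rB)$, then*
$$\mathbb P(y_1,\dots,y_N\in A)\le C\exp(-cn^2L^{3/2}).$$

*Proof.* Let $q(x)=\mathbb P(y(x)\in A)$. Then $\int q\,d\sigma\le e^{-s}$, and
$$q(x)=\mathbb E\,\chi\Big(x+\frac g{L\sqrt n}\Big),\qquad\text{where }\ \chi(z)=\mathbb P(\zeta\pi(z)\in A)\in[0,1].$$
If $q\equiv0$, there is nothing to prove. Otherwise $q$ is smooth and $0<q<1$ everywhere.

We claim that $F=\sqrt{\log(1/q)}$ is $L\sqrt n$-Lipschitz. This is a standard gradient estimate for the heat flow, and we include its proof. Abbreviating $\chi=\chi(x+g/(L\sqrt n))$, we have $\nabla q=L\sqrt n\,\mathbb E[g\chi]$. For a unit vector $w$ and $\lambda>0$, Jensen's inequality gives
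$$\exp\Big(\lambda\,\frac{\mathbb E[\langle g,w\rangle\chi]}q\Big)\le\frac{\mathbb E[e^{\lambda\langle g,w\rangle}\chi]}q\le\frac{e^{\lambda^2/2}}q.$$
Taking $\lambda=\sqrt2F$ gives $|\nabla q|/q\le\sqrt2\,L\sqrt n\,F$. The claim follows because $|\nabla F|=|\nabla q|/(2qF)$.

By Markov's inequality, $q\le2e^{-s}$ on at least half of the sphere. Hence $\int F\,d\sigma\ge\sqrt s/3$. By Proposition 6(b),
$$\frac1N\sum F(x_i)\ge\frac{\sqrt s}6$$
except with probability $C\exp(-cNs/L^2)$. When this inequality holds, $\sum F(x_i)^2\ge Ns/36$. The $y_i$ are independent given the $x_i$, so
$$\mathbb P(y_1,\dots,y_N\in A)=\mathbb E\exp\Big(-\sum F(x_i)^2\Big)\le Ce^{-cNs/L^2}+e^{-Ns/36}.$$
Finally, $Ns/L^2\ge n^2L^{3/2}$. ∎

### All placements

Suppose $U$ is a cover with $\operatorname{vol}(U)\le e^{-s}\operatorname{vol}(rB)$. After enlarging it by a null set, we may assume that $U$ is Borel.

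Consider the set $T=\{t:t+\frac13B\subset U\}$. Any $1/n$-separated subset of $T$ has at most $(2n)^n$ points, because the balls of radius $1/(2n)$ about them have disjoint interiors and lie in $U$. So $T$ has a $1/n$-net of at most that size. By the usual volume argument, the orthogonal group has a $1/n$-net in operator norm with at most $(3n)^{n^2}$ elements. Together these nets give a deterministic family $\mathcal F$ of at most $\exp(Cn^2L)$ isometries.

If an isometry $\phi$ maps $X$ into $U$, then $\phi(0)\in T$. Hence some $\phi'\in\mathcal F$ is within $2/n$ of $\phi$ on $B$, and
$$\phi'(y_i)\in\phi\big(y_i+\tfrac2nB\big)\subset U\qquad\text{for all }i.$$
Apply Lemma 7 to the sets $\phi'^{-1}(U)$ with $\phi'\in\mathcal F$. The probability that $U$ contains a congruent copy of $X$ is at most
$$C\exp\big(Cn^2L-cn^2L^{3/2}\big)=o(1).$$
But $X$ has diameter at most $\sqrt2$ with probability $1-o(1)$, a contradiction. Therefore
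$$\operatorname{vol}(U)>e^{-s}r^n\operatorname{vol}(B)\ge\exp(-n\rho'/2-Cn\varepsilon)\operatorname{vol}(B).$$
This proves Theorem B, and with it Theorem 1. ∎
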